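\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title[Fractal restriction estimates for eigenfunctions]
{A short proof of the fractal $L^p$ restriction estimates for eigenfunctions on Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Miao and Xi determined, up to a factor $\lambda^\varepsilon$, how fast the $L^p(d\mu)$ norm of a Laplace eigenfunction on a compact surface can grow when $\mu$ is an $\alpha$-dimensional measure. We give a short proof of their theorem for all $0<\alpha\le2$ and $2\le p\le\infty$. It combines a Whitney decomposition, as in Erdo\u{g}an's proof of Wolff's theorem on circular means, with a $TT^*$ argument for the product of two oscillatory integrals. It needs no wave packets, multilinear restriction theorem, parabolic rescaling or induction on scales. The factor $\lambda^\varepsilon$ disappears, except at one or two values of $p$ where it becomes $(\log\lambda)^{1/2}$.
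\end{abstract}
\maketitle

\section{Introduction}
\subsection{Restriction of eigenfunctions to fractal measures}

Let $(M,g)$ be a smooth compact Riemannian surface without boundary, and let $e_\lambda$ solve
\[
-\Delta_g e_\lambda=\lambda^2e_\lambda .
\]
We discard finitely many eigenvalues and assume that $\lambda\ge2$.

The growth of $\|e_\lambda\|_{L^p}/\|e_\lambda\|_{L^2(M)}$ measures how strongly $e_\lambda$ can concentrate. The optimal rate was found by Sogge \cite{Sogge88} when the $L^p$ norm is taken over $M$, and by Burq, G\'erard and Tzvetkov \cite{BGT} when it is taken over a curve. In both cases the extremal examples live on $S^2$. They are the zonal harmonics for large $p$ and the highest-weight harmonics for small $p$. Eswarathasan and Pramanik \cite{EP} asked the same question for the following class of measures, which contains both area and arc length.

\begin{definition}
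Let $0<\alpha\le2$. We call a Borel probability measure $\mu$ on $M$ \emph{$\alpha$-dimensional} if, for some constant $C_\mu$, every geodesic ball of radius $r<\inj M$ has measure at most $C_\mu r^\alpha$.
\end{definition}

The two families of spherical harmonics suggest the exponent
\begin{equation}\label{delta}
\delta(\alpha,p)=\max\Big\{\frac12-\frac\alpha p,\ \frac14-\frac{(\alpha-1)_+}{2p}\Big\},\qquad 2\le p\le\infty .
\end{equation}
The maximum equals the first entry exactly when $p\ge p_\alpha$, where
\[
p_\alpha=\begin{cases}4\alpha,&0<\alpha\le1,\\ 2\alpha+2,&1<\alpha\le2.\end{cases}
\]
The upper bound with this exponent was proved in \cite{EP} when $\alpha\le1$ or $p\ge4\alpha$. Gao, Miao and Xi settled the whole range. The following is their main theorem, with their five cases for $\delta(\alpha,p)$ collected in \eqref{delta}.

\begin{theorem}[{\cite[Theorem 1.4]{GMX}}]\label{thmGMX}
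If $\mu$ is $\alpha$-dimensional, $2\le p\le\infty$ and $\varepsilon>0$, then
\[
\|e_\lambda\|_{L^p(d\mu)}\le C_\varepsilon\lambda^{\delta(\alpha,p)+\varepsilon}\|e_\lambda\|_{L^2(M)} .
\]
On $S^2$ the exponent $\delta(\alpha,p)$ cannot be lowered for any $\alpha$ and $p$.
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{thmGMX}. The proof yields slightly more at no extra cost. Put
\[
L(\lambda)=\begin{cases}(\log\lambda)^{1/2},&\text{if }p=p_\alpha,\text{ or if }p=2\text{ and }\alpha>1,\\ 1,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thmmain}
Let $0<\alpha\le2$ and $2\le p\le\infty$. For every $\alpha$-dimensional measure $\mu$ on $M$,
\begin{equation}\label{main}
\|e_\lambda\|_{L^p(d\mu)}\le C\lambda^{\delta(\alpha,p)}L(\lambda)\|e_\lambda\|_{L^2(M)},
\end{equation}
where $C$ depends only on $(M,g)$, $\alpha$, $p$ and $C_\mu$. Conversely, for each $\alpha$ there is an $\alpha$-dimensional measure $\mu$ on $S^2$ such that, for every $p\ge2$ and every eigenvalue $\lambda^2$, some nonzero eigenfunction satisfies
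\begin{equation}\label{lower}
\|e_\lambda\|_{L^p(d\mu)}\ge c\lambda^{\delta(\alpha,p)}\|e_\lambda\|_{L^2(S^2)},
\end{equation}
with $c>0$ independent of $\lambda$.
\end{theorem}

Theorem \ref{thmGMX} follows at once. Since $\delta(\alpha,p)$ is affine in $1/p$ on each side of $p_\alpha$, H\"older's inequality even allows $C_\varepsilon$ to be chosen independently of $p$. We do not decide whether the logarithms in \eqref{main} are necessary.

The difficulty lies in the range $\alpha>1$. There the proof in \cite{GMX} first establishes a variable-coefficient form of the fractal $L^2$ estimate of Du and Zhang \cite{DZ}. This takes a wave-packet decomposition, the bilinear estimate of Bennett, Carbery and Tao \cite{BCT}, the broad--narrow method of Bourgain and Guth \cite{BG}, and an induction on scales over a class of phases stable under parabolic rescaling. An inequality of Shayya \cite{Shayya} then leads from $L^2$ to $L^{p_\alpha}$.

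We apply the $TT^*$ method instead, to the \emph{product} of two waves whose directions are separated by an angle $\theta$. The $TT^*$ kernel of one wave decays slowly along its own directions. The kernel of the product is the product of two such kernels, and no direction is bad for both factors. It therefore decays rapidly away from a curved box of dimensions $(\lambda\theta)^{-1}\times(\lambda\theta^2)^{-1}$. The measure of this box is estimated by covering it with $O(1/\theta)$ balls. Summing over $\theta$ proves \eqref{main} for $p\ge4$. For $p<4$ we also apply H\"older's inequality on tubes of width $\theta$.

The closest earlier argument is Erdo\u{g}an's proof \cite{Erdogan} of Wolff's theorem on circular means \cite{Wolff}, which is the Euclidean counterpart of the case $p=2$. We take from it the Whitney decomposition stopped at the angle $\lambda^{-1/2}$ (see also Tao, Vargas and Vega \cite{TVV}), the covering of boxes by balls, and the localization to tubes. That proof rests on the Fourier support of a product of two waves and on convolving $\mu$ with bump functions, so it is tied to translation invariance. Here those steps are replaced by the kernel bound of Lemma \ref{lemkernel}, which gives all $p\ge4$ at once, and by the exact identity \eqref{identity}. The device behind this identity is familiar from elementary proofs of the Calder\'on--Vaillancourt theorem, such as Hwang's \cite{Hwang}. Bilinear treatments of variable-coefficient phases go back to H\"ormander \cite{Hormander}, and angular decompositions of eigenfunctions appear in the work of Blair and Sogge \cite{BS}. The reduction in Section \ref{sec2} and the argument for $\alpha\le1$ are those of \cite{BGT,EP}, and are included for completeness.

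Apart from textbook facts, the only result that we quote is the classical parametrix in Lemma \ref{lempar}.

\subsection{Organization}
Section \ref{sec2} reduces \eqref{main} to an oscillatory integral estimate, Proposition \ref{proplin}. Section \ref{sec3} proves that proposition, using a bilinear estimate when $\alpha>1$. The bilinear estimate is proved in Section \ref{sec4}, and \eqref{lower} in Section \ref{sec5}.

\subsection{Notation}
The relation $A\lesssim B$ means $A\le CB$, where $C$ is independent of $\lambda$, of the functions being estimated, and of the scales, intervals and tubes introduced below. We write $\|f\|_2$ for the $L^2$ norm with respect to Lebesgue measure, and $\omega(\xi)=(\cos\xi,\sin\xi)$.

\section{Preliminaries}\label{sec2}

\subsection{Reduction to an oscillatory integral operator}

\begin{lemma}[{\cite[Lemma 5.1.3]{SoggeFIO}, \cite[Theorem 4]{BGT}}]\label{lempar}
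There are $\chi\in\mathcal S(\R)$ with $\chi(0)=1$ and numbers $0<r_1<r_2<\inj M$ such that
\[
\chi\big(\sqrt{-\Delta_g}-\lambda\big)u(x)=\lambda^{1/2}\int_Me^{-i\lambda d_g(x,y)}A_\lambda(x,y)u(y)\,dy+R_\lambda u(x).
\]
The amplitudes $A_\lambda$ are bounded in $C^\infty(M\times M)$ and supported where $r_1\le d_g(x,y)\le r_2$, and $\sup_M|R_\lambda u|\lesssim\|u\|_{L^2(M)}$.
\end{lemma}

This leads to the following setting, which is in force until the end of Section \ref{sec4}. Let $U\subset\R^2$ be a disc of diameter at most $1$, and let $\mu$ be a Borel measure on $U$ with
\begin{equation}\label{frostman}
\mu(U\cap B(x,r))\lesssim r^\alpha,\qquad x\in\R^2,\ r>0 .
\end{equation}
Let $\phi$ and $a$ be smooth functions on $U\times\R$, bounded together with each of their derivatives. Assume that $\phi$ is real and
\begin{equation}\label{phase}
|\partial_\xi^k\nabla_x\phi(x,\xi)-\omega^{(k)}(\xi)|\le\tfrac1{10},\qquad k=1,2 .
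\end{equation}
Fix a half-open interval $I_0$ of length $1/8$, and set
\[
Tf(x)=\int_{I_0}e^{i\lambda\phi(x,\xi)}a(x,\xi)f(\xi)\,d\xi .
\]

\begin{proposition}\label{proplin}
For $0<\alpha\le2$ and $2\le p\le\infty$,
\[
\|Tf\|_{L^p(d\mu)}\lesssim\lambda^{\delta(\alpha,p)-\frac12}L(\lambda)\|f\|_2 .
\]
The constant depends on $\phi$ and $a$ only through the bounds on their derivatives.
\end{proposition}

\begin{proof}[Proposition \ref{proplin} implies \eqref{main}]
By compactness it is enough to estimate $e_\lambda$ on a small disc $U$ in normal coordinates centered at an arbitrary point $x_0$. There $\mu$ satisfies \eqref{frostman}. Choose $0<t_1<r_1$ and $r_2<t_2<\inj M$, and for $t_1\le t\le t_2$ put
\[
y_t(\xi)=\exp_{x_0}(t\omega(\xi)),\qquad \phi_t(x,\xi)=-d_g(x,y_t(\xi)),\qquad f_t(\xi)=e_\lambda(y_t(\xi)).
\]
The function $\phi_t$ is smooth for $x$ near $0$ and periodic in $\xi$, and $\nabla_x\phi_t(0,\xi)=\omega(\xi)$ by Gauss's lemma. Hence \eqref{phase} holds for all $t\in[t_1,t_2]$ if $U$ is small enough.

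The operator in Lemma \ref{lempar} fixes $e_\lambda$. Shrinking $U$ again and using polar coordinates, we get for $x\in U$
\[
e_\lambda(x)=\lambda^{1/2}\int_{t_1}^{t_2}\!\int_0^{2\pi}e^{i\lambda\phi_t(x,\xi)}a_t(x,\xi)f_t(\xi)\,d\xi\,dt+O(\|e_\lambda\|_{L^2(M)}).
\]
The derivatives of $a_t$ are bounded uniformly in $t$ and $\lambda$. The error is acceptable because $\delta(\alpha,p)\ge0$. Cover $[0,2\pi)$ by finitely many disjoint intervals of length $1/8$, and apply Minkowski's inequality in $t$ and Proposition \ref{proplin}. This gives \eqref{main}, since $\int_{t_1}^{t_2}\|f_t\|_{L^2(0,2\pi)}\,dt\lesssim\|e_\lambda\|_{L^2(M)}$.
\end{proof}

\subsection{Properties of the phase}
Given $x,x'\in U$, we shall always write
\[
v=x-x',\qquad \Phi(\xi)=\phi(x,\xi)-\phi(x',\xi).
\]
Integration along the segment from $x'$ to $x$ gives $|\Phi^{(k)}|\lesssim_k|v|$ for every $k$, and by \eqref{phase},
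\begin{equation}\label{approx}
|\Phi^{(k)}(\xi)-v\cdot\omega^{(k)}(\xi)|\le\tfrac1{10}|v|,\qquad k=1,2 .
\end{equation}
The vectors $\omega'(\xi),\omega''(\xi)$ are orthonormal, and $|\omega''(\xi)-\omega''(\zeta)|\le|\xi-\zeta|$. Therefore
\begin{equation}\label{curv}
|\Phi'(\xi)|+|\Phi''(\zeta)|\ge\tfrac12|v|\qquad\text{whenever }|\xi-\zeta|\le\tfrac14 .
\end{equation}

\subsection{The $TT^*$ inequality}

\begin{lemma}\label{lemTT}
Let $Y$ be a bounded interval or rectangle, and let $\kappa$ be a bounded Borel function on $U\times Y$. Put
\[
SF(x)=\int_Y\kappa(x,y)F(y)\,dy,\qquad K(x,x')=\int_Y\kappa(x,y)\overline{\kappa(x',y)}\,dy .
\]
Then for $2\le q<\infty$,
\[
\|SF\|_{L^q(d\mu)}\le N^{1/q}\|F\|_2,\qquad N=\sup_{x\in U}\int|K(x,x')|^{q/2}\,d\mu(x').
\]
\end{lemma}

\begin{proof}
Let $\|w\|_{L^{q'}(d\mu)}=1$ and $W=|w|^{q'}$. We factor $|K(x,x')w(x)w(x')|$ as
\[
\big(|K|^{q/2}W(x)\big)^{1/q}\,\big(|K|^{q/2}W(x')\big)^{1/q}\,\big(W(x)W(x')\big)^{1-2/q}.
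\]
Since $|K|$ is symmetric, H\"older's inequality bounds the $\mu\times\mu$ integral of this product by $N^{2/q}$. So $\|S^*w\|_2^2\le N^{2/q}$, and the claim follows by duality.
\end{proof}

\section{Proof of Proposition \ref{proplin}}\label{sec3}

The pointwise bound $|Tf|\lesssim\|f\|_2$ takes care of $p=\infty$ and of bounded $\lambda$. We assume from now on that $p<\infty$ and $\lambda\ge2^8$.

\subsection{The case $0<\alpha\le1$}
The kernel of $TT^*$ is
\[
K(x,x')=\int_{I_0}e^{i\lambda\Phi(\xi)}a(x,\xi)\overline{a(x',\xi)}\,d\xi .
\]
By \eqref{curv}, either $|\Phi'|\ge|v|/4$ throughout $I_0$ or $|\Phi''|\ge|v|/4$ throughout $I_0$. In the first case one integration by parts gives $|K|\lesssim(\lambda|v|)^{-1}$. In the second, van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} gives $|K|\lesssim(\lambda|v|)^{-1/2}$. Thus $|K|\lesssim(1+\lambda|v|)^{-1/2}$, and by \eqref{frostman},
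\[
\int|K(x,x')|^{p/2}\,d\mu(x')\lesssim\sum_{1\le2^j\le2\lambda}2^{-jp/4}\Big(\frac{2^j}\lambda\Big)^\alpha .
\]
The sum is $O(\lambda^{-\min\{\alpha,p/4\}})$, with an additional factor $\log\lambda$ when $p=4\alpha$. Since $\delta(\alpha,p)-\frac12=-\frac1p\min\{\alpha,\frac p4\}$, Lemma \ref{lemTT} completes this case.

\subsection{The case $1<\alpha\le2$}
Let $\lambda^{-1/2}\le\theta\le1/16$. We call two intervals $I,J\subset I_0$ of length $\theta$ a \emph{$\theta$-pair} if $\dist(I,J)\le2\theta$ and
\begin{equation}\label{pair}
\dist(I,J)\ge\theta\qquad\text{or}\qquad\theta\le2\lambda^{-1/2}.
\end{equation}
Let $I^*$ be the closed $\theta/4$-neighborhood of $I$. A Borel function $b$ on $U\times\R$ is \emph{adapted to $I$} if it is smooth in $\xi$, vanishes for $\xi\notin I^*$, and satisfies $|\partial_\xi^kb|\lesssim_k\theta^{-k}$ for all $k\ge0$. No regularity in $x$ is required. For such $b$ we write
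\[
T_bf(x)=\int_\R e^{i\lambda\phi(x,\xi)}b(x,\xi)f(\xi)\,d\xi .
\]

\begin{proposition}\label{propbil}
Let $1<\alpha\le2$. Let $(I,J)$ be a $\theta$-pair, and let $b$ and $\tilde b$ be adapted to $I$ and $J$, respectively. Then for all $f,h\in L^2(\R)$,
\[
\|T_bf\cdot T_{\tilde b}h\|_{L^q(d\mu)}\lesssim B_q(\theta)\|f\|_2\|h\|_2,
\]
where
\[
B_q(\theta)=\begin{cases}\lambda^{-\alpha/2}\,\theta^{-(\alpha-1)(1-1/q)},&1\le q\le2,\\[2pt]
\lambda^{-\alpha/q}\,\theta^{1-(\alpha+1)/q},&2\le q<\infty .\end{cases}
\]
\end{proposition}

We assume this for the moment and finish the proof of Proposition \ref{proplin}. Let $\theta_*$ be the power of $2$ in $[\lambda^{-1/2},2\lambda^{-1/2})$. Starting from $I_0\times I_0$, divide a square $I\times J$ into four equal squares whenever $\dist(I,J)=0$ and its side exceeds $\theta_*$. The process ends with a partition of $I_0\times I_0$ into squares $I\times J$ of dyadic side $\theta\in[\theta_*,1/16]$. Each $(I,J)$ is a $\theta$-pair: we have $\dist(I,J)\le2\theta$ because the parent square was divided, and \eqref{pair} because $I\times J$ was not. In particular, each interval occurs in $O(1)$ pairs.

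Let $f_I=f\mathbf 1_I$. The partition gives
\[
(Tf)^2=\sum_\theta\ \sum_{(I,J):\,|I|=\theta}Tf_I\cdot Tf_J .
\]
Here $Tf_I=T_bf_I$, where $b$ is $a$ times a smooth cutoff that equals $1$ on $I$ and is supported in $I^*$. This $b$ is adapted to $I$. Put $q=p/2$. The triangle inequality, Proposition \ref{propbil} and the Cauchy--Schwarz inequality yield
\[
\|Tf\|_{L^p(d\mu)}^2\lesssim\sum_\theta B_q(\theta)\sum_{(I,J):\,|I|=\theta}\|f_I\|_2\|f_J\|_2\lesssim\|f\|_2^2\sum_\theta B_q(\theta).
\]
It remains to sum a geometric series.
\begin{itemize}
\item If $2<p<2\alpha+2$, the power of $\theta$ in $B_q(\theta)$ is negative. The sum is then $O(B_q(\lambda^{-1/2}))$, and both formulas for $B_q$ give
\[
B_q(\lambda^{-1/2})=\lambda^{-\frac12-\frac{\alpha-1}p}=\lambda^{2\delta(\alpha,p)-1}.
\]
\item If $p=2$ or $p=2\alpha+2$, the power is zero. There are $O(\log\lambda)$ terms, each equal to $B_q(\lambda^{-1/2})=\lambda^{2\delta(\alpha,p)-1}$.
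\item If $p>2\alpha+2$, the power is positive. The sum is then $O(\lambda^{-2\alpha/p})$, and $-2\alpha/p=2\delta(\alpha,p)-1$.
\end{itemize}
This proves Proposition \ref{proplin}. \qed

\section{Proof of Proposition \ref{propbil}}\label{sec4}

Let $c$ be the center of $I$. The set $I^*\cup J^*$ lies within $4\theta$ of $c$, and its diameter is less than $1/4$. We use the metric
\[
D(x,x')=|\partial_\xi\phi(x,c)-\partial_\xi\phi(x',c)|+\theta|x-x'|=|\Phi'(c)|+\theta|v|
\]
on $U$. Its balls are the curved boxes mentioned in the introduction.

\subsection{A geometric lemma}

\begin{lemma}\label{lembox}
For $x\in U$ and $r>0$, the set $E=\{x'\in U:D(x,x')\le r\}$ satisfies $\mu(E)\lesssim\theta^{-1}r^\alpha$.
\end{lemma}

\begin{proof}
The set $E$ lies within distance $r/\theta$ of $x$. So it is covered by $O(1/\theta)$ strips of width $r$ perpendicular to $\omega(c)$. Let $u$ be the difference of two points of $E$ in the same strip. Then $|u\cdot\omega(c)|\le r$, while \eqref{approx}, applied to these two points, gives $|u\cdot\omega'(c)|\le2r+|u|/10$. Hence $|u|\le4r$. By \eqref{frostman}, the part of $E$ in each strip has measure $O(r^\alpha)$.
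\end{proof}

\subsection{The case $q\ge2$}
Let
\[
K_b(x,x')=\int e^{i\lambda\Phi(\xi)}b(x,\xi)\overline{b(x',\xi)}\,d\xi
\]
be the kernel of $T_bT_b^*$, and define $K_{\tilde b}$ in the same way.

\begin{lemma}\label{lemkernel}
For all $x,x'\in U$,
\[
|K_b(x,x')K_{\tilde b}(x,x')|\lesssim\theta^2\big(1+\lambda\theta D(x,x')\big)^{-3}.
\]
\end{lemma}

\begin{proof}
Write $D=D(x,x')$. Let $m$ be the larger of $\min_{I^*}|\Phi'|$ and $\min_{J^*}|\Phi'|$, and let these minima be attained at $\xi\in I^*$ and $\eta\in J^*$. We claim that
\begin{equation}\label{claim}
D\lesssim m+(\lambda\theta)^{-1}.
\end{equation}
Since $|\Phi''|\lesssim|v|$, we have $|\Phi'(c)|\lesssim m+\theta|v|$. So it suffices to bound $\theta|v|$, and we use the two alternatives in \eqref{pair}. If $\dist(I,J)\ge\theta$, then $|\xi-\eta|\ge\theta/2$. The mean value theorem gives a point $\zeta$ between $\xi$ and $\eta$ with $|\Phi''(\zeta)|\le4m/\theta$, and then \eqref{curv} gives $\theta|v|\lesssim m$. If $\theta\le2\lambda^{-1/2}$, then $\theta|v|\le\theta\le4(\lambda\theta)^{-1}$. This proves \eqref{claim}.

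Each kernel is trivially $O(\theta)$, so we may assume that $\lambda\theta D$ exceeds a large constant. Then $m\gtrsim D$ by \eqref{claim}. In other words, $|\Phi'|\gtrsim D$ on all of $I^*$ or on all of $J^*$. In the corresponding kernel substitute $\xi=c+\theta s$. The kernel becomes
\[
\theta\int e^{i\lambda\theta D\,\Psi(s)}\beta(s)\,ds,\qquad\Psi(s)=\frac{\Phi(c+\theta s)}{\theta D},
\]
where $\beta$ is supported in $[-4,4]$ and has bounded derivatives. On the support of $\beta$ we have $|\Psi'|\gtrsim1$, and $|\Psi^{(k)}|\lesssim_k\theta^{k-1}|v|/D\le1$ for $k\ge2$. Three integrations by parts bound this kernel by $O(\theta(\lambda\theta D)^{-3})$. The other kernel is $O(\theta)$.
\end{proof}

Now apply Lemma \ref{lemTT} with $Y=I^*\times J^*$, $F(\xi,\eta)=f(\xi)h(\eta)$ and
\[
\kappa(x,\xi,\eta)=e^{i\lambda(\phi(x,\xi)+\phi(x,\eta))}b(x,\xi)\tilde b(x,\eta).
\]
Then $SF=T_bf\cdot T_{\tilde b}h$ and $K=K_bK_{\tilde b}$. By Lemmas \ref{lemkernel} and \ref{lembox}, and because $\alpha<3$,
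\[
N\lesssim\theta^q\sum_{j\ge0}2^{-3j}\,\theta^{-1}\Big(\frac{2^j}{\lambda\theta}\Big)^\alpha\lesssim\lambda^{-\alpha}\theta^{q-1-\alpha}=B_q(\theta)^q .
\]
This proves Proposition \ref{propbil} for $q\ge2$.

\subsection{The case $1\le q<2$}
Partition $U$ into the tubes
\[
\tau_n=\{x\in U:\ n\theta\le\partial_\xi\phi(x,c)<(n+1)\theta\},\qquad n\in\Z .
\]
Any two points of $\tau_n$ satisfy $D\le2\theta$, so Lemma \ref{lembox} gives
\begin{equation}\label{tube}
\mu(\tau_n)\lesssim\theta^{\alpha-1}.
\end{equation}

Define $f_n\in H^1(\R)$ by
\[
\widehat{f_n}(s)=\frac{\widehat f(s)}{1+i(n+s/(\lambda\theta))},\qquad\text{so that}\qquad f=(1+in)f_n+\frac{f_n'}{\lambda\theta}.
\]
The sum $\sum_n(1+(n+t)^2)^{-1}$ is bounded uniformly in $t\in\R$. By Plancherel's theorem,
\begin{equation}\label{orth}
\sum_n\|f_n\|_2^2\lesssim\|f\|_2^2 .
\end{equation}
Insert the formula for $f$ into $T_bf$ and integrate by parts once. The result is
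\begin{equation}\label{identity}
\mathbf 1_{\tau_n}T_bf=T_{b_n}f_n,\qquad
b_n=\mathbf 1_{\tau_n}(x)\Big[b+i\Big(n-\frac{\partial_\xi\phi}\theta\Big)b-\frac{\partial_\xi b}{\lambda\theta}\Big].
\end{equation}
The amplitude $b_n$ is again adapted to $I$, uniformly in $n$. Indeed, for $x\in\tau_n$ and $|\xi-c|\le4\theta$, the factor $n-\partial_\xi\phi/\theta$ is $O(1)$ and each of its $\xi$-derivatives is $O(\theta^{-1})$. The last term is adapted to $I$ because $(\lambda\theta)^{-1}\le\theta$. The same construction, with the same tubes, gives $\mathbf 1_{\tau_n}T_{\tilde b}h=T_{\tilde b_n}h_n$, where $\tilde b_n$ is adapted to $J$ and the $h_n$ satisfy the analogue of \eqref{orth}.

We now use H\"older's inequality on each tube, followed by \eqref{tube} and the case $q=2$:
\begin{align*}
\|T_bf\cdot T_{\tilde b}h\|_{L^q(d\mu)}
&\le\sum_n\mu(\tau_n)^{\frac1q-\frac12}\,\|T_{b_n}f_n\cdot T_{\tilde b_n}h_n\|_{L^2(d\mu)}\\
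&\lesssim\theta^{(\alpha-1)(\frac1q-\frac12)}\,\lambda^{-\frac\alpha2}\theta^{-\frac{\alpha-1}2}\sum_n\|f_n\|_2\|h_n\|_2 .
\end{align*}
The factor in front of the last sum is $B_q(\theta)$. By the Cauchy--Schwarz inequality and \eqref{orth}, the sum is $O(\|f\|_2\|h\|_2)$. This completes the proof of Proposition \ref{propbil}, and with it that of \eqref{main}. \qed

\section{Sharpness of the main result}\label{sec5}

We prove \eqref{lower} using the same spherical harmonics as in \cite{BGT,EP,GMX}. One explicit measure serves for all degrees and all $p$.

Let $x_0=(1,0,0)\in S^2$, and consider the bi-Lipschitz parametrization
\[
[0,1]\times[0,\tfrac12]\ni(s,z)\longmapsto\big(\sqrt{1-z^2}\cos s,\ \sqrt{1-z^2}\sin s,\ z\big)\in S^2 .
\]
Let $\mu$ be the image, normalized to have mass one, of
\[
s^{\alpha-1}\,ds\ \text{ on the line }z=0\quad(0<\alpha\le1),\qquad\qquad z^{\alpha-2}\,ds\,dz\quad(1<\alpha\le2).
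\]
For $0<\gamma\le1$, the measure $t^{\gamma-1}dt$ gives mass at most $r^\gamma/\gamma$ to any interval of length $r$ in $[0,\infty)$, with equality for $[0,r]$. Hence $\mu$ is $\alpha$-dimensional, and
\begin{equation}\label{mass}
\mu(B(x_0,r))\gtrsim r^\alpha,\qquad\mu\{|x_3|\le r\}\gtrsim r^{(\alpha-1)_+},\qquad0<r\le\tfrac12 .
\end{equation}
The spherical harmonics of degree $k\ge1$ have $\lambda=\sqrt{k(k+1)}$, which is comparable to $k$.

The zonal harmonic $Z_k(x)=P_k(x_1)$, where $P_k$ is the Legendre polynomial, has $\|Z_k\|_{L^2(S^2)}^2=4\pi/(2k+1)$. In Laplace's formula
\[
P_k(\cos r)=\frac1\pi\int_0^\pi(\cos r+i\sin r\cos t)^k\,dt,
\]
the number being raised to the $k$th power lies in the closed unit disc and within distance $r$ of $1$. Thus $|P_k(\cos r)-1|\le kr$, and $Z_k\ge1/2$ on $B(x_0,1/(2k))$. By \eqref{mass},
\[
\|Z_k\|_{L^p(d\mu)}\gtrsim k^{-\frac\alpha p}\gtrsim k^{\frac12-\frac\alpha p}\|Z_k\|_{L^2(S^2)} .
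\]

The highest-weight harmonic $H_k(x)=(x_1+ix_2)^k$ has $|H_k|^2=(1-x_3^2)^k$. Therefore $\|H_k\|_{L^2(S^2)}^2\le2\pi\int_\R e^{-kz^2}dz\lesssim k^{-1/2}$, and $|H_k|^2\ge3/4$ where $|x_3|\le1/(2\sqrt k)$. By \eqref{mass},
\[
\|H_k\|_{L^p(d\mu)}\gtrsim k^{-\frac{(\alpha-1)_+}{2p}}\gtrsim k^{\frac14-\frac{(\alpha-1)_+}{2p}}\|H_k\|_{L^2(S^2)} .
\]
These two exponents are the entries of \eqref{delta}. This proves \eqref{lower} and completes the proof of Theorem \ref{thmmain}. \qed

\begin{remark}
The lower bounds use only \eqref{mass}. One may therefore replace $t^{\gamma-1}dt$ by any Ahlfors $\gamma$-regular measure on $[0,\frac12]$ whose support contains $0$, such as a Cantor measure. The resulting $\mu$ is supported on a set of Hausdorff dimension exactly $\alpha$.
\end{remark}

\end{document}
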